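# The statistical (3x+1)-problem along the whole orbit

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1. Introduction
2. Words and Their Densities
3. The Transfer Theorem
4. A Corollary and a Counterexample
5. The Ensemble of Predecessors
6. The Total Stopping Time

References

## §1. Introduction

For odd $x>0$ put $Tx=(3x+1)/2^k$, where $k$ is chosen so that $Tx$ is odd. An orbit $x_j=T^jx_0$ determines exponents $k_1,k_2,\dots$, and we write $K_j=k_1+\dots+k_j$. It is conjectured that every orbit arrives at 1; see [L] and [W] for the history. Below, $X$ is large, $L=\ln X$ and $\gamma=\ln(4/3)$. We denote by $P$ the distribution under which the exponents are independent and equal $k$ with probability $2^{-k}$.

Choose $x_0$ at random among the odd numbers up to $X$. By Sinai's Structure Theorem [S] (see also [Te]) the exponents follow $P$ for about $L/\ln4\approx0.72L$ steps. Then the binary digits of $x_0$ are used up, and the exponents already seen determine all the others. A typical orbit continues for $L/\gamma\approx3.48L$ steps, and [S] names the intermediate scales as the main difficulty. We show that $P$ remains the right law on these scales for an observer with little memory. We also find exact asymptotics for complete orbits.

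Group the exponents into pairs $(k_1,k_2),(k_3,k_4),\dots$, and mark each pair independently with probability $\eta$. Replace every marked pair equal to $(1,2)$ or $(2,1)$ by the symbol $*$. We call the result the *record*. It always shows the sum of each pair, and for small $\eta$ it shows almost all the exponents.

An *automaton with $D$ states* reads the record once, pair by pair. Its next state is an arbitrary function of the time, the present state and the symbol read. The final state decides whether it accepts.

**Transfer Theorem.** *Fix $0<\eta\le1$ and $A,B>0$. Let $M$ be even, $M\le L/\gamma-L^{0.6}$, and take any automaton with at most $L^B$ states. The probability that it accepts the record of $k_1,\dots,k_M$ for a random odd $x_0\le X$ differs from the same probability under $P$ by at most $C(\eta,A,B)L^{-A}$.*

This is proved in §3. In §4 we deduce the Wiener limit of [S] for this range of times. We also show that $\eta>0$ is necessary: for $\eta=0$ the theorem fails just beyond the range of the Structure Theorem.

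In §5 we study the sequences of $m$ exponents with sum $K$ which lead to a given point. This is essentially the ensemble of [S, §5], where its size was bounded from above and its typical size was predicted. Let $N_{m,K}(a)$ be the number of odd $x_0$ which reach $a$ for the first time at step $m$, with $K_m=K$. Put
$$p_m(K)=P\{K_m=K\}=\binom{K-1}{m-1}2^{-K}.$$

**Theorem 5.1.** *For every odd $a>0$ not divisible by 3 there is a number $F(a)$ such that, as $m\to\infty$,*
$$3^m2^{-K}N_{m,K}(a)=F(a)\,p_m(K)+o(m^{-1/2})$$
*uniformly in $K\ge1.6m$. Moreover $\inf_aF(a)>0$. In particular $N_{m,K}(a)\sim F(a)\binom{K-1}{m-1}3^{-m}$ when $K=2m+O(\sqrt m)$.*

In §6 we prove a local limit theorem for the total stopping time $\sigma(n)$. This is the number of divisions by 2 performed before the positive integer $n$ reaches 1, and it is $\infty$ if that never happens. Put
$$g_L(k)=\frac1{\sqrt{2\pi vL}}\exp\Big\{-\frac{(k-2L/\gamma)^2}{2vL}\Big\},\qquad v=\frac{2\ln^23}{\gamma^3}.$$

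**Theorem 6.1.** *There is a continuous, strictly positive, non-constant function $\Phi$ of period 1 such that, uniformly in $k$,*
$$\frac1X\,\#\{n\le X:\sigma(n)=k\}=g_L(k)\,\Phi\big(\log_3(X/2^k)\big)+o(L^{-1/2}).$$
*The integral of $\Phi$ over a period is the natural density of the integers which reach 1.*

The Gaussian factor was predicted from stochastic models in [BP] and [KL]. The theorem confirms this prediction without assuming the conjecture. It also shows that the local limit theorem in its classical form is false.

Several results on whole orbits precede ours. Tao [Ta] proved that almost all orbits, in logarithmic density, attain almost bounded values. Inselmann [I] proved the law of large numbers for $\ln x_j$ up to time $L/\gamma$. In 2026 Mazur obtained Tao's theorem in natural density, and Leen proved that invariant sets have a natural density. I know these two works through the account in [PT]. I also recall an announcement by Mazur that sets of predecessors have positive lower density. I therefore claim no novelty for the existence or positivity of densities. Nor do I claim the Wiener limit or the integral Gaussian law, which this recent work may contain. To my knowledge the three displayed theorems are new.

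The proofs combine Sinai's counting argument (Lemma 2.1) with one estimate of Tao, quoted in §2. The use of Parseval's identity in Lemma 3.1 follows [Ta, §6]. The idea that slight noise helps to deceive a machine with small memory comes from [HLV] and [FK].

We do not prove that the density in Theorem 6.1 equals 1. Since a single counterexample would produce a set of counterexamples of positive density (§5), that statement is equivalent to the full conjecture.

## §2. Words and Their Densities

The letters $c,C$ denote positive constants, which may depend on $\eta$. We use the Structure Theorem in the following form: the odd $x_0$ with given $k_1,\dots,k_m$ make up one residue class modulo $2^{K_m+1}$. Summing over the sequences with $2^{K_m}\le\sqrt X$, we see that for $m\le L/5$ any event $\mathcal E$ determined by $k_1,\dots,k_m$ has frequency
$$P(\mathcal E)+O(X^{-c}) \tag{2.1}$$
among the odd $x_0\le X$. We also use the classical local limit theorem: uniformly in $K$,
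$$p_m(K)=(4\pi m)^{-1/2}e^{-(K-2m)^2/4m}+o(m^{-1/2}). \tag{2.2}$$

It is convenient to read orbits backwards. A *word* is a sequence $w=(l_1,\dots,l_n)$ of positive integers. Put
$$s_j=l_1+\dots+l_j,\quad |w|=s_n,\quad \lambda_j=3^j2^{-s_j},\quad \lambda(w)=\lambda_n,\quad \theta(w)=\tfrac13(\lambda_1+\dots+\lambda_n).$$
If $T^ny=a$ and the exponents, in reverse order, form $w$, then $a=\lambda(w)y+\theta(w)$. For a concatenation, $\theta(uv)=\theta(u)+\lambda(u)\theta(v)$.

The number $\theta(w)\in\mathbb Z[1/2]$ is both a real number and a 3-adic integer. For $a\in\mathbb Z_3$ put $y_w(a)=(a-\theta(w))/\lambda(w)$. Call $w$ *admissible for $a$* if $y_w(a)\in\mathbb Z_3$, that is, if $\theta(w)\equiv a\pmod{3^n}$. The word $uv$ is admissible for $a$ exactly when $u$ is admissible for $a$ and $v$ is admissible for $y_u(a)$.

If $a$ is a positive odd integer, then so is $(2^la-1)/3$ whenever it is integral. Hence $w\mapsto y_w(a)$ is a bijection from the admissible words of length $n$ onto $T^{-n}a$.

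Give the letters the distribution $P$. For a function $\Psi$ on words of length $n$ define
$$W[\Psi](a)=\sum_{w\text{ admissible for }a}\lambda(w)\Psi(w)=3^nE\big[\Psi;\ \theta\equiv a \ (\mathrm{mod}\ 3^n)\big].$$
This function has period $3^n$, and its mean over $\mathbb Z_3$ is $E\Psi$. Let $\Psi_j$ be the conditional expectation of $\Psi$ given the first $j$ letters, regarded as a function on words of length $j$. Then $W[\Psi_j]$ is the average of $W[\Psi]$ over classes modulo $3^j$.

For $h\ge1$ call a finite or infinite word *$h$-regular* if $|s_j-2j|\le h+j/10$ for all even $j$. Let $R_h$ be the indicator of this property. By Chernoff's bound,
$$P\{|s_j-2j|>h+j/10\}\le Ce^{-c(h+j)},\qquad E(1-R_h)\le Ce^{-ch}. \tag{2.3}$$
For $h$-regular words,
$$\lambda_j\le C2^h(0.81)^j,\qquad \theta(w)\le C2^h. \tag{2.4}$$
Finally, $E\lambda_1^{1/2}=\sqrt3/(2\sqrt2-1)<1$, so
$$E\,\theta^{1/2}\le C \tag{2.5}$$
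for words of any length, including infinite ones.

**Lemma 2.1** (cf. [S, §5]). *Let $2^K\ge3^n$ and $t\ge1$. For words of any fixed length and any residue $r$,*
$$P\{|w|=K,\ \theta(w)\le t,\ \theta(w)\equiv r \ (\mathrm{mod}\ 3^n)\}\le2t\,3^{-n}.$$

*Proof.* The integer $2^K\theta(w)=\sum_j3^{j-1}2^{K-s_j}$ determines $w$. Indeed, its last term is known, and after subtracting the known terms we read the next exponent $K-s_j$ as the 2-adic valuation of the remainder. These integers lie in $(0,2^Kt]$ and in one class modulo $3^n$. So there are at most $2t\,2^K3^{-n}$ words, each of probability $2^{-K}$. ∎

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance to the nearest integer. In $e(t/3^n)$ and $\|t/3^n\|$, a number $t\in\mathbb Z[1/2]$ is first reduced modulo $3^n$.

**Tao's estimate** ([Ta, Proposition 7.3]). *There is an absolute constant $0<\varepsilon_0<1/100$ with the following property. Let $3\nmid\xi$. For a random word of length $n$, let $\mathcal N$ be the number of $i\le n/2$ such that*
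$$l_{2i-1}+l_{2i}=3\qquad\text{and}\qquad\big\|\xi\,3^{2i-2}2^{1-s_{2i}}/3^n\big\|>\varepsilon_0 .$$
*Then $E\exp(-\varepsilon_0^3\mathcal N)\le C_An^{-A}$ for every $A$, uniformly in $\xi$.*

Define the record of a word as in §1. If the length is odd, the last letter is appended unchanged. Call a function of a word *blurred* if it is the average over the marks of a $[0,1]$-valued function of the record.

**Lemma 2.2.** *If $\Psi$ is a blurred function on words of length $n$ and $3\nmid\xi$, then $|E[\Psi\,e(\xi\theta/3^n)]|\le C_An^{-A}$ for every $A$.*

*Proof.* The $i$-th pair contributes $3^{2i-2}2^{-s_{2i}}(2^{l_{2i}}+3)$ to $\theta$. Fix the marks and the record. Then all the $s_{2i}$ are fixed, and the starred pairs take their two values independently with equal probabilities. So the conditional expectation of $e(\xi\theta/3^n)$ has modulus
$$\prod_{i\text{ starred}}\big|\cos\big(\pi\xi\,3^{2i-2}2^{1-s_{2i}}/3^n\big)\big|.$$
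The expectation of this product is at most $E(1-\eta+\eta\cos\pi\varepsilon_0)^{\mathcal N}\le Ee^{-c\mathcal N}$, where we may take $c\le\varepsilon_0^3$. By Jensen's inequality this is at most $(Ee^{-\varepsilon_0^3\mathcal N})^{c/\varepsilon_0^3}$. Now apply Tao's estimate. ∎

## §3. The Transfer Theorem

Cut a word of length $n$ into three parts $u,v,z$, of lengths
$$n_1=2\lfloor0.45n\rfloor,\qquad n_2=2\lfloor0.45n'\rfloor,\qquad n_3=n'-n_2,\qquad\text{where } n'=n-n_1.$$
Then $n_3\ge n/100$, and the cuts do not split pairs. The important feature of the next lemma is that it holds at every point $a$.

**Lemma 3.1.** *Let $n\ge40h$ and $\Psi(uvz)=\Psi'(u)\Psi''(v)\Psi'''(z)$, with all factors in $[0,1]$. Suppose that $\Psi'$ is supported on $h$-regular words with one value of $|u|$, that $\Psi''$ is supported on words with one value of $|v|$, and that $\Psi'''$ is blurred. Then for every $A$*
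$$\sup_{a\in\mathbb Z_3}\big|W[\Psi](a)-W[\Psi_{n-1}](a)\big|\le C_A2^hn^{-A}.$$

*Proof.* Put $H=W[\Psi''\Psi''']-W[(\Psi''\Psi''')_{n'-1}]$, a function of period $3^{n'}$. The difference to be estimated equals
$$\sum_{u\text{ admissible for }a}\lambda(u)\Psi'(u)H(y_u(a)). \tag{3.1}$$
The residue of $y_u(a)$ modulo $3^{n'}$ determines $\theta(u)=a-\lambda(u)y_u(a)$ modulo $3^n$. Regularity gives $\theta(u)\le C2^h$ and $|u|\ge1.9n_1-h\ge n\log_23$. By Lemma 2.1, the total weight $\sum\lambda(u)\Psi'(u)$ falling on one residue of $y_u(a)$ is at most $C2^h3^{n_1-n}=C2^h3^{-n'}$. Hence (3.1) is at most $C2^h\int|H|$ in absolute value.

It remains to show that $\int|H|\le C_An^{-A}$. If $2^{|v|}<3^{n'}$, then $\int|H|\le2E\Psi''\le Ce^{-cn}$, because the mean of $|v|$ is $1.8n'+O(1)$.

Suppose that $2^{|v|}\ge3^{n'}$. Remove from the support of $\Psi''$ the words with $\theta(v)>n^{2A}$. By (2.5) this changes $\int|H|$ by $O(n^{-A})$. The Fourier coefficients of $H$ modulo $3^{n'}$ vanish for $3\mid\xi$. For $3\nmid\xi$ they equal
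$$E\big[\Psi''e(\xi\theta(v)/3^{n'})\big]\cdot E\big[\Psi'''e(\xi2^{-|v|}\theta(z)/3^{n_3})\big].$$
The second factor is $O_A(n^{-2A})$ by Lemma 2.2. For the first, Parseval's identity and Lemma 2.1 give
$$\sum_\xi\big|E[\Psi''e(\xi\theta(v)/3^{n'})]\big|^2=3^{n'}\sum_{r}E[\Psi'';\theta(v)\equiv r]^2\le2n^{2A}.$$
So $\int|H|^2\le C_An^{-2A}$. ∎

**Lemma 3.2.** *Let $G$ take values in $[0,1]$ and depend only on the first $j_0$ letters.*

(a) *On words of length $m$ let $\Psi=G\,R_h\,1_{\{|w|=K\}}\,\alpha$. Here either $\alpha=1$ and $D=1$, or $m$ is even and $\alpha(w)$ is the probability that a given automaton with $D$ states accepts the record of the reversed word. Then for $40(h+j_0)\le n\le m$*
$$\sup_{\mathbb Z_3}\big|W[\Psi]-W[\Psi_n]\big|\le C_AD^22^hn^{-A}m^{-1/2}. \tag{3.2}$$

(b) *On infinite words let $\Psi=GR_h$. Then $W[\Psi_n]$ converges uniformly on $\mathbb Z_3$ to a continuous function $F^{h,G}\ge0$ with mean $E[GR_h]$.*

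*Proof.* (a) Take $n<\nu\le m$ and cut the first $\nu$ letters into $u,v,z$ as above. Decompose $\Psi_\nu$ according to $|u|$, $|v|$ and the states of the automaton at the two cuts. By regularity there are at most $CD^2\nu^2$ terms. The marks in different parts are independent, and the automaton carries only its state across a cut. So each term is a product $\Psi'(u)\Psi''(v)\Psi'''(z)$, with $G$ included in $\Psi'$.

The factor $\Psi'''(z)$ is the probability, over the marks and the last $m-\nu$ letters, that three things happen:

- the total sum is $K$;
- the regularity conditions after $uv$ hold;
- the automaton, having read the last $m-\nu$ letters and $z$, is in the prescribed state.

This is a blurred function multiplied by $\max_Kp_{m-\nu}(K)\le C(m-\nu+1)^{-1/2}$. Lemma 3.1 therefore gives
$$\sup|W[\Psi_\nu]-W[\Psi_{\nu-1}]|\le C_AD^22^h\nu^{-A-2}(m-\nu+1)^{-1/2}.$$
Summation over $\nu$ yields (3.2).

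(b) The same decomposition bounds the $\nu$-th increment by $C2^h\nu^{-2}$ for large $\nu$. ∎

*Proof of the Transfer Theorem.* Put $n=\min(M,\lfloor\sqrt L\rfloor)$ and $h=C_1\ln L$, where $C_1$ is so large that $E(1-R_h)\le L^{-A}$. For $K\le2M+L^{0.55}$ let $\Psi^K=R_h1_{\{|w|=K\}}\alpha$ on words of length $M$, and let $X_K=3^M2^{-K}X$. The bound on $M$ gives $X_K\ge\exp(cL^{0.6})$.

If $a\le X_K$ is odd and $w$ is admissible for $a$ with $|w|=K$, then $x_0=y_w(a)\le X$. Different pairs $(a,w)$ give different $x_0$. So the expected number of accepted $x_0\le X$ is at least
$$\sum_K2^K3^{-M}\sum_{a\le X_K,\ a\text{ odd}}W[\Psi^K](a). \tag{3.3}$$
By (3.2) with a sufficiently large exponent, $W[\Psi^K]=W[\Psi_n^K]+O(L^{-A-1})$; this is trivial if $n=M$. The function $W[\Psi^K_n]$ is non-negative, has mean $E\Psi^K$, and has period $3^n\le X_K^{1/2}$. Thus (3.3) is at least
$$\frac X2\Big(\sum_KE\Psi^K-O(L^{-A})\Big)\ge\frac X2\big(E\alpha-O(L^{-A})\big).$$
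Here we used the choice of $h$ and the bound $P\{s_M>2M+L^{0.55}\}\le\exp(-cL^{0.1})$. This is the required lower bound for the probability of acceptance. The upper bound follows by exchanging the accepting and rejecting states. ∎

## §4. A Corollary and a Counterexample

Let $M$ be the largest value allowed in the Transfer Theorem. Define $\omega$ on $[0,1]$ by linear interpolation of
$$\omega(j/M)=\frac{\ln x_j-\ln x_0+\gamma j}{\sqrt M}.$$

**Corollary 4.1.** *For a random odd $x_0\le X$, the law of $\omega$ in $C[0,1]$ tends to the Wiener measure with diffusion constant $2\ln^22$.*

*Proof.* Divide $[0,M]$ into $q$ nearly equal intervals with even endpoints. An automaton with $L^{O(q)}$ states can store the values of $K_j-2j$ at the endpoints, and its maximum and minimum over the even $j$ in each interval. Let it stop in a special state if $|K_j-2j|$ exceeds $L^{0.55}$ or the sum of a pair exceeds $\ln^2L$.

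By the Transfer Theorem, the law of the final state is within $o(1)$, in total variation, of its law under $P$. By Donsker's theorem this gives the finite-dimensional limits and the tightness of $(K_j-2j)/\sqrt M$.

With probability $1-o(1)$ we have $x_j\ge3^j2^{-K_j}x_0\ge\exp(cL^{0.6})$ for all $j\le M$. On this event $\ln x_j-\ln x_0=j\ln3-K_j\ln2+o(1)$. ∎

**Proposition 4.2.** *Let $\eta=0$ and $(1+\varepsilon)L/\ln4\le M\le L/\gamma$, with $\varepsilon>0$ fixed. There is an automaton with $O(L^2)$ states which accepts every odd $x_0\le X$, but accepts under $P$ with probability $1/10+o(1)$.*

*Proof.* Put $Q=\lceil\log_2X\rceil+5$. We have $2^{K_M}x_M=3^Mx_0+\sum_{j=1}^M3^{M-j}2^{K_{j-1}}$. Hence, if $K_M\ge Q$,
$$x_0\equiv-\sum_{j=1}^M3^{-j}2^{K_{j-1}}\pmod{2^Q}. \tag{4.1}$$
The automaton stores $\min(K_j,Q)$. It also adds, modulo 1, the fractions $(-3^{-j}2^{K_{j-1}}\bmod2^Q)/2^Q$, each rounded to a multiple of $1/(100M)$. It accepts if $K_M<Q$ or if the sum is within $1/20$ of an integer.

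Since $x_0/2^Q\le1/32$, every $x_0\le X$ is accepted. Under $P$ we have $K_M\ge Q$ with probability $1-o(1)$. By the Structure Theorem, the right side of (4.1) is then uniform on the odd residues, up to $o(1)$ in total variation. ∎

## §5. The Ensemble of Predecessors

We first count regular words. Then we show that they account for nearly all orbits, even when the sum of the exponents is prescribed. No automaton is needed, and we take $\eta=1$.

**Lemma 5.2.** *Fix $h$ and $G$ as in Lemma 3.2. For words of length $m\to\infty$, uniformly in $a\in\mathbb Z_3$ and $K$,*
$$W[G\,R_h1_{\{|w|=K\}}](a)=F^{h,G}(a)\,p_m(K)+o(m^{-1/2}).$$

*Proof.* Let $\Psi$ be the function in brackets, and fix a large even $n$. By (3.2), $W[\Psi]=W[\Psi_n]+O_h(n^{-1}m^{-1/2})$. There are finitely many regular words of length $n$. On each of them we claim that
$$\Psi_n=(GR_h)_n\,p_m(K)+o(m^{-1/2}),$$
where $R_h$ on the right refers to infinite words.

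To see this, first impose regularity only up to a fixed even time $J>n$. For this truncated condition the formula follows from (2.2), since $p_{m-J}(K-s)=p_m(K)+o(m^{-1/2})$ for fixed $s$. By (2.3), the conditional probability that regularity fails after time $J$ and $s_m=K$ is at most
$$C_n\sum_{J<j\le m}e^{-cj}(m-j+1)^{-1/2}\le C_ne^{-cJ/2}m^{-1/2}.$$
Letting $J\to\infty$ proves the claim. Now let $n\to\infty$ and use Lemma 3.2(b). ∎

Put $\varphi(t)=\frac32\ln3\cdot3^{-\{t\}}$, where $\{t\}$ is the fractional part. This function is bounded away from zero and has mean 1.

**Lemma 5.3.** *Fix $h$, $G$ and an odd $b>0$. Consider the $h$-regular words $w$, of any length, which are admissible for $b$ and satisfy $|w|=K$ and $b/\lambda(w)\le X$. Uniformly in $K$, the sum of $G(w)$ over these words is*
$$\frac{X\,F^{h,G}(b)}{\gamma b}\,g_L(K)\,\varphi\Big(\log_3\frac X{2^Kb}\Big)+o\Big(\frac X{\sqrt L}\Big).$$

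*Proof.* At most $b2^K3^{-m}$ words of length $m$ and sum $K$ are admissible, because the integers $y_w(b)$ are distinct. So the lengths with $2^K3^{-m}\le X/L$ contribute $O(X/L)$. For the remaining lengths,
$$K\ln2-m\ln3=L+O(\ln L),\qquad K-2m=\frac{2L-\gamma K}{\ln3}+O(\ln L). \tag{5.1}$$
If $K\le1.5L$, then $m\le0.04L$. In this case there are at most $\sqrt X$ words, and $g_L(K)$ is negligible.

Otherwise $m\ge0.03L$, and (2.2) and (5.1) give
$$p_m(K)=\frac{\ln3}\gamma\,g_L(K)+o(L^{-1/2}). \tag{5.2}$$
By Lemma 5.2 the length $m$ contributes $2^K3^{-m}\big(F^{h,G}(b)p_m(K)+o(L^{-1/2})\big)$. The numbers $2^K3^{-m}\le X/b$ form a geometric progression with sum $\frac32(X/b)3^{-\{t\}}$, where $t=\log_3(X/(2^Kb))$. ∎

The sequence $K\log_32$ is uniformly distributed modulo 1. Therefore, uniformly in $t$,
$$\sum_{|K-2L/\gamma|\le C'\sqrt L}g_L(K)\,\varphi(t-K\log_32)\to1 \tag{5.3}$$
when $X\to\infty$ and then $C'\to\infty$.

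We now sort orbits by their first point below a level $Y$. Choose an integer $N$, then $h$, and then a large $Y$. By (2.4) there is $j_0=j_0(N,h)$ such that $h$-regular words have $\lambda_j<e^{-N-1}$ for $j>j_0$. For odd $b$ with
$$Ye^{-i/N}<b\le Ye^{-(i-1)/N},\qquad1\le i\le N^2,$$
let $G_b$ be the indicator of the condition that $\lambda_j<e^{-(i+1)/N}$ for $1\le j\le j_0$. It depends on $b$ only through $i$. Put
$$\mu_b=\frac{2F^{h,G_b}(b)}{\gamma b}.$$

Let $\mathcal G$ be the set of all $y_w(b)$, where $b$ is as above and $w$ is an $h$-regular admissible word of length $m\ge j_0$ with $G_b(w)=1$. Let $\mathcal G'\subset\mathcal G$ be the part for which also $\big||w|-2m\big|\le m/20$.

For a non-empty initial segment $u$ of such a word,
$$y_u(b)>Ye^{1/N}\big(1-\theta(u)/b\big)>Y$$
when $Y$ is large. So $b$ is the first point of the orbit of $x=y_w(b)$ that does not exceed $Y$. In particular $x$ determines $b$ and $w$.

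**Lemma 5.4.** *For every $\varepsilon_1>0$ there are $N,h,C'$ such that the following holds for every sufficiently large $Y$. For all large $X$, at least $(1-\varepsilon_1)X/2$ odd numbers $x\le X$ belong to $\mathcal G'$ and have $\big||w|-2L/\gamma\big|\le C'\sqrt L$.*

*Proof.* Note that $y_w(b)<b/\lambda(w)$. By Lemma 5.3, (5.1) and (5.3), it suffices to make $\sum_b\mu_b$ close to 1.

Let $I=\min_{j\ge1}(-\ln\lambda_j)$ for a random infinite word. The functions $F^{h,G_b}$ are continuous, and the odd integers are uniformly distributed in $\mathbb Z_3$. Hence, as $Y\to\infty$,
$$\sum_b\mu_b\to\frac1{\gamma N}\sum_{i=1}^{N^2}P\Big\{I>\frac{i+1}N,\ R_h=1\Big\}.$$
When $h\to\infty$ and then $N\to\infty$, the right side tends to $EI^+/\gamma$.

The sequence $\lambda_j$ is a martingale with mean 1. Thus $P\{I<-t\}\le e^{-t}$, and $I$ is integrable. Also $I=-\ln\lambda_1+\min(0,I')$, where $I'$ has the same law as $I$. Taking expectations gives $EI=\gamma-EI^-$, that is, $EI^+=\gamma$. ∎

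The numbers outside $\mathcal G$ have small density, but they could still all have the same sum of exponents. The next lemma excludes this. Let $\sigma_a(x)$ be the sum of the exponents up to the first arrival of $x$ at $a$, or $\infty$ if there is none.

**Lemma 5.5.** *For every $\varepsilon>0$ there is $\varepsilon_1>0$ such that, if $\mathcal G$ is as in Lemma 5.4, then for each $a$, all large $X$ and all finite $k$,*
$$\#\{x\le X\text{ odd}:\ x\notin\mathcal G,\ \sigma_a(x)=k\}\le\varepsilon X/\sqrt L.$$

*Proof.* Put $M=\lfloor L/10\rfloor$ and $h_1=C_1\ln L$ with $C_1$ large. Call $x\le X$ *ordinary* if $x\ge X/L$ and, for every $j\le2M$, we have $|K_j-2j|\le L^{0.6}$ and the word $(k_j,\dots,k_1)$ is $h_1$-regular. By (2.1) and (2.3), only $O(X/L)$ odd numbers are not ordinary. Let $Z$ be the number of ordinary $x$ in the set considered.

Take such an $x$ and any $j$ with $M\le j<2M$, and put $y=x_j$. All of $x_0,\dots,x_j$ exceed $X^{0.9}$, and by (2.4)
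$$y\le2\cdot3^j2^{-K_j}X\le X.$$
In particular $\sigma_a(y)=k-K_j$.

Moreover $y\notin\mathcal G'$. Otherwise its word would have length $m\ge cL$. After appending $(k_j,\dots,k_1)$, the new partial sums would deviate from their means by at most $m/20+2L^{0.6}\le m/10$. This would put $x$ in $\mathcal G$.

Let $\Psi^{j,K}$ be the indicator of the $h_1$-regular words of length $j$ and sum $K$. Counting the pairs $(x,j)$ gives
$$MZ\le\sum_y\sum_j2^K3^{-j}\,W[\Psi^{j,K}](y),\qquad K=k-\sigma_a(y).$$
Here $y\in[X^{0.9},X]$ runs over odd numbers outside $\mathcal G'$ with $\sigma_a(y)<k$, and $j\in[M,2M)$ satisfies $2^K3^{-j}\le2X/y$.

Put $n=\lfloor\sqrt L\rfloor$, and let $f_n=W[1]$ for words of length $n$. Since $\Psi^{j,K}_n\le CL^{-1/2}$, estimate (3.2) gives $W[\Psi^{j,K}]\le CL^{-1/2}(f_n+1)$. For fixed $y$ the numbers $2^K3^{-j}$ have sum at most $3X/y$. Hence
$$Z\le\frac{CX}{L^{3/2}}\sum_y\frac{f_n(y)+1}y. \tag{5.4}$$

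For any fixed $h_2$ write $f_n=W[(R_{h_2})_n]+W[(1-R_{h_2})_n]$. By Lemma 3.2(b) the first term is bounded by a constant $C_{h_2}$. The second is non-negative, has period $3^n=X^{o(1)}$, and has mean at most $Ce^{-ch_2}$. By Lemma 5.4, the sum in (5.4) is therefore at most
$$CL\big((C_{h_2}+1)\varepsilon_1+e^{-ch_2}\big).$$
Choose first $h_2$ and then $\varepsilon_1$. ∎

*Proof of Theorem 5.1.* Given $\varepsilon$, take $\mathcal G$ as in Lemma 5.5, with $Y>a$. The numbers counted by $N_{m,K}(a)$ do not exceed $X=a2^K3^{-m}$, and $K\ge1.6m$ gives $L\ge m/100$. So those outside $\mathcal G$ contribute at most $10a\varepsilon m^{-1/2}$ to $3^m2^{-K}N_{m,K}(a)$.

A number in $\mathcal G$ reaches $a$ exactly when its point $b$ does. For such $b$, let $w_b$ be the word of its first arrival at $a$. Apply Lemma 5.2 to each of these finitely many $b$. The contribution of $\mathcal G$ is
$$F_\varepsilon\,p_m(K)+o(m^{-1/2}),\qquad F_\varepsilon=\sum_b\lambda(w_b)F^{h,G_b}(b).$$
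Taking $K=2m$ shows that $|F_\varepsilon-F_{\varepsilon'}|\le Ca(\varepsilon+\varepsilon')$. So $F(a)=\lim F_\varepsilon$ exists, and the asymptotic formula holds.

For the lower bound, fix $h$ with $ER_h\ge1/2$. By continuity, $F^{h,1}\ge1/4$ on some residue class modulo some $3^q$. Since 2 generates the units modulo $3^{q+1}$, there are two values $l\le4\cdot3^q$ for which $b=(2^la-1)/3$ lies in this class.

At most one preimage of $a$ is periodic, so we can choose $b$ non-periodic. Every orbit through $b$ then reaches $a$ for the first time on the next step. Lemma 5.2 gives $F(a)\ge\frac34\,2^{-l}$, and the bound on $l$ does not depend on $a$. ∎

With the same $b$, Lemma 5.3 and (5.3) show that the predecessors of $a$ have lower density at least $c/a$. Since $Tx$ is never divisible by 3, this justifies the last remark of §1.

## §6. The Total Stopping Time

*Proof of Theorem 6.1.* Let $S(X,k)$ be the number of odd $x\le X$ with $\sigma(x)=k$, and put $u=\log_3(X/2^k)$. It suffices to prove that, uniformly in $k$,
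$$S(X,k)=\tfrac12X\big(g_L(k)\Phi(u)+o(L^{-1/2})\big). \tag{6.1}$$
Indeed, the count over all integers is $\sum_{s\ge0}S(X/2^s,k-s)$. All its terms have the same $u$, and those with $2^s>L$ contribute $O(X/L)$.

*Existence and continuity of $\Phi$.* Given $\varepsilon$, choose $N$ and $h$ as in Lemmas 5.4 and 5.5. We are still free to increase $Y$. For the points $b$ with $\sigma(b)<\infty$ put
$$r_b=\log_3(2^{\sigma(b)}/b)\bmod1,\qquad \Phi_\varepsilon(u)=\sum_{\sigma(b)<\infty}\mu_b\,\varphi(u+r_b).$$
For $x=y_w(b)\in\mathcal G$ we have $0<\theta(w)/b\le C_{N,h}/Y$. Hence, for some $\delta=C'_{N,h}/Y$,
$$b/\lambda(w)\le X\ \Longrightarrow\ x\le X\ \Longrightarrow\ b/\lambda(w)\le3^\delta X.$$
Apply Lemma 5.3 with $K=k-\sigma(b)$. Up to $o(X/\sqrt L)$, the contribution of $\mathcal G$ to $S(X,k)$ lies between
$$\tfrac12Xg_L(k)\Phi_\varepsilon(u)\qquad\text{and}\qquad\tfrac12Xg_L(k)\,3^\delta\Phi_\varepsilon(u+\delta).$$
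The function $3^t\varphi(t)$ is constant between consecutive integers. So $3^\delta\Phi_\varepsilon(u+\delta)-\Phi_\varepsilon(u)\le C\rho$, where $\rho$ is the largest total mass $\sum\mu_b$ of the points $r_b$ in an arc of length $\delta$.

We claim that $\rho\to0$ as $Y\to\infty$. Each $\mu_b$ is $O_{N,h}(1/Y)$. For a fixed value of $\sigma(b)$, only $O_{N,h}(1)$ integers $b\in(Ye^{-N},Y]$ have $r_b$ in a given arc of length $\delta$. So the points with $\sigma(b)\le8\ln Y$ contribute $O_{N,h}(\ln Y/Y)$.

There are only $o(Y)$ odd $b\le Y$ with $8\ln Y<\sigma(b)<\infty$. This follows from Lemma 5.4, used with $Y$ in the role of $X$, with other fixed parameters and arbitrarily small $\varepsilon_1$, since $2/\gamma<8$. The claim is proved.

Fix $Y$ so that $\rho\le\varepsilon$. Together with Lemma 5.5 we obtain
$$\limsup_{X\to\infty}\ \sup_k\ \sqrt L\,\Big|\frac2XS(X,k)-g_L(k)\Phi_\varepsilon(u)\Big|\le C\varepsilon .$$
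For any given $u$, use this with $k=2m$ and $X=3^u(4/3)^m$, where $m\to\infty$. It follows that $\sup|\Phi_\varepsilon-\Phi_{\varepsilon'}|\le C(\varepsilon+\varepsilon')$. Thus $\Phi_\varepsilon$ converges uniformly to a function $\Phi$ satisfying (6.1). Each $\Phi_\varepsilon$ is piecewise continuous with jumps at most $C\varepsilon$, so $\Phi$ is continuous.

*Positivity and the integral.* The numbers $b=(4^j-1)/3$, $j\ge2$, satisfy $Tb=1$, and every non-empty open subset of $\mathbb Z_3$ contains infinitely many of them. So $F^{h,1}(b)>0$ for one of them and a suitable $h$. Lemma 5.3 then shows that $\Phi$ is bounded away from zero.

Sum (6.1) over $|k-2L/\gamma|\le C'\sqrt L$, as in (5.3). By Lemma 5.4, the other finite values of $\sigma$ account for an arbitrarily small proportion of the odd numbers when $C'$ is large. So the numbers reaching 1 have density $\int_0^1\Phi$ among the odd numbers, and hence among all integers. In particular $\int_0^1\Phi\le1$.

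*The function $\Phi$ is not constant.* For infinite words $\theta=2^{-l_1}(1+3\theta')$, where $\theta'$ has the same law as $\theta$. The variable $\ln\theta$ is integrable, by (2.5) and the bound $\theta\ge2^{-l_1}$. Taking logarithms and expectations gives
$$E\ln\Big(1+\frac1{3\theta}\Big)=\gamma>0.28.$$
If the law of $\theta$ had a density bounded by $1/7$, this expectation would be at most
$$\frac17\int_0^7\ln\Big(1+\frac1{3t}\Big)dt\le\frac{1+\ln22}{21}<0.2.$$
Hence there is an interval $J=(t_1,t_2)$ with $P\{\theta\in J\}>|J|/7$.

By (2.3) and (2.4) we can choose $h$ and an indicator $G$, depending on finitely many letters, with two properties. First, $E[GR_h]>|J|/7$. Second, $\theta(w)\in J$ for every long $h$-regular word with $G(w)=1$. By continuity, $F^{h,G}(b)>|J|/7$ for some $b=(4^j-1)/3>t_2+1$.

Apply Lemma 5.2 to words of length $m$ and sum $2m$, and put $\Lambda=(4/3)^m$. We obtain at least $(F^{h,G}(b)+o(1))\Lambda\,p_m(2m)$ odd numbers in the interval $(\Lambda(b-t_2),\Lambda(b-t_1))$. All of them have total stopping time $k=2m+\sigma(b)$.

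If $\Phi$ were constant, it would be at most 1. Then (6.1), applied at the two endpoints, would allow at most $(\frac12+o(1))|J|\Lambda\,g_L(k)$ such numbers, where $L=\gamma m+O(1)$. By (5.2) this would give
$$F^{h,G}(b)\le\frac\gamma{2\ln3}|J|<\frac{|J|}7,$$
a contradiction. ∎

I expect the Transfer Theorem to hold with $X^c$ states when $M\le(1-\varepsilon)L/\gamma$, for some $c>0$ depending on $\varepsilon$ and $\eta$. The present proof would need exponential decay in Lemma 2.2 to give this.
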